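\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\TD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
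\newcommand{\slt}{\mathfrak{sl}_2}

\title[Nonexistence of Natural Cartan Connections]{Nonexistence of Natural Cartan Connections below the Symplectification of Rank 2 Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a rank $2$ distribution with $5$-dimensional cube on a manifold of dimension $n\geq 6$, Day, Doubrov, and Zelenko constructed a normal Cartan connection on the $(n-4)$th iterated Cartan prolongation. They also found that the linear normalization conditions of Tanaka--Morimoto theory are unavailable on lower prolongations. This leaves open whether another construction could succeed there. We prove that none can. For each $n\geq 6$ we construct one smooth Monge distribution of constant symbol such that, for every $k\leq n-5$, its local symmetries preserve no Cartan connection near a distinguished point of the $k$th prolongation. The structure group and the model are arbitrary, and no normalization or regularity is assumed. Hence $n-4$ is the least number of Cartan prolongations after which a natural Cartan connection of any type exists.
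\end{abstract}
\maketitle

\section{Introduction}

In \cite{DZ09}, B.~Doubrov and I.~Zelenko used the symplectification procedure to attach a canonical frame to each rank $2$ distribution of maximal class on a manifold $M$ of dimension $n\geq 6$. By \cite{DayZ}, every bracket generating rank $2$ distribution $D$ with $5$-dimensional cube is of maximal class at a generic point. N.~Day, Doubrov, and Zelenko \cite{DDZ} identified the symplectification, at generic points, with the $(n-4)$th member of the tower of Cartan prolongations $(M_k,\pr^kD)$, and showed that Tanaka--Morimoto theory \cite{Tanaka,Morimoto} equips it with a normal Cartan connection.

The same paper studies the lower levels of the tower. Let $\fs^{k,n}$ be the Tanaka symbol, at generic points, of the $k$th prolongation of the maximally symmetric distribution. For $k=n-5$ and $k=n-4$ this is the symbol of $\pr^kD$ at generic points for every $D$. The nonexistence theorem of \cite[\S5.2]{DDZ}, which is the closest earlier result to ours, states that $\fs^{k,n}$ admits no linear invariant normalization condition when $k\leq n-5$.

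That theorem excludes one method. A linear normalization condition constrains all $2$-cochains of positive weight, including those which never occur as curvatures, and it is only a sufficient condition for a canonical Cartan connection to exist. One could try a nonlinear normalization, a normalization involving derivatives of the curvature, or a larger structure group. The failure of one construction can be misleading: for five-dimensional $2$-nondegenerate CR structures the parallelism of \cite{IZ} is in general not a Cartan connection, and yet a canonical Cartan connection exists \cite{MS}. The criteria in \cite{Morimoto,Cap,HM}, and the recent existence result \cite{Kruglikov} for rank $2$ distributions with a complex structure, do not decide the question for $\fs^{k,n}$.

In this paper, for every $n\geq 6$ and $k\leq n-5$, we will
\begin{enumerate}
\item find a restriction satisfied by every invariant Cartan geometry, of any type, on the $k$th prolongation of the flat model;
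\item construct two equivalent deformations of the flat model whose equivalence conflicts with this restriction;
\item combine these deformations into a single distribution whose local symmetries preserve no Cartan geometry on any of the levels $k\leq n-5$.
\end{enumerate}

To state the result, put $m=n-3$ and let $D_F$ be the distribution of the Monge equation $z'=F(x,y,y',\dots,y^{(m)})$. The prolongations of its horizontal curves which are graphs over $x$ fill an open dense subset $M_k^\circ\subseteq M_k$ with coordinates $(x,y_0,\dots,y_{m+k},z)$. By a Cartan geometry \emph{of arbitrary type} we mean a finite-dimensional principal bundle with an equivariant absolute parallelism which reproduces the fundamental vector fields (Definition \ref{def:cartan}). It need not be regular, and its model need not even be a Lie algebra.

\begin{theorem}\label{thm:main}
Let $n\geq 6$. There is a smooth function $F(x,y_0,\dots,y_m)$ on $\R^{m+2}$ with $F_{y_my_m}>0$, such that $F-y_m^2$ has compact support and vanishes to infinite order at the origin, and such that the following hold.
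\begin{enumerate}
\item For $0\leq k\leq n-4$, the distribution $\pr^kD_F$ has constant symbol $\fs^{k,n}$ on $M_k^\circ$.
\item For $0\leq k\leq n-5$, no neighborhood of the origin in $M_k^\circ$ carries a Cartan geometry, of any type, which is invariant under the local symmetries of $D_F$.
\end{enumerate}
\end{theorem}

By a \emph{natural Cartan geometry on level $k$} we mean a rule which assigns to each distribution $D$ of a given class a Cartan geometry on the open subset of $M_k$ where $\pr^kD$ has locally constant symbol $\fs^{k,n}$, so that local equivalences of distributions are covered by local isomorphisms. We require no continuity in $D$ and no finiteness of order.

\begin{corollary}\label{cor:main}
For $n\geq 6$, the least $k$ such that $(2,n)$ distributions with $5$-dimensional cube admit a natural Cartan geometry on level $k$ is $k=n-4$. The same is true for the class of Monge distributions $D_F$ with $F_{y_my_m}\neq0$.
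\end{corollary}

In particular, there is no natural affine connection, projective structure, or conformal structure on any level $k\leq n-5$. This is in contrast with $n=5$, where level $n-5=0$ carries Cartan's $G_2$ connection \cite{Cartan} and Nurowski's conformal structure \cite{Nurowski}.

The obstruction has a geometric source. A generic point of $M_{n-4}$ determines an abnormal extremal, while a generic point of a lower level lies on many. We construct a distribution with two abnormal extremals through one point of $M_k$ such that blowing up along either of them gives the flat model. Each blow-up forces a value on the linear structure algebra of a natural Cartan geometry at that point, and the two values turn out to be incompatible.

In section \ref{sec:prelim} we recall Monge distributions, the flat model, and Cartan geometries of arbitrary type. In section \ref{sec:flat} we show that the model space of an invariant Cartan geometry on the flat model is always an $\slt$-module, and we deduce the restriction in item (1). In section \ref{sec:cubic} we construct the two deformations, which are given by cubic Lagrangians.

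The final section proves Theorem \ref{thm:main} and its consequences. The distribution in that theorem is smooth but not analytic. We explain what the proof gives in the analytic category, and for $k=0$ we add a homogeneous example.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq 6$, and
\[
m=n-3,\qquad 0\leq k\leq m-1,\qquad r=m+k,\qquad d=m-1-k .
\]
Thus $k\leq n-5$ means $d\geq 1$. We refer to \cite[\S2]{DDZ} for Tanaka symbols, Cartan prolongations, and normalization conditions.

\subsection{Monge Distributions and Their Cartan Prolongations}

Let $J^r$ be the space of $r$-jets of functions $y(x)$, with coordinates $(x,y_0,\dots,y_r)$, and let $\TD=\p_x+\sum_i y_{i+1}\p_{y_i}$ be the total derivative. For a Lagrangian $F$ on $J^m$ with $F_{y_my_m}\neq 0$, the Monge distribution $D_F$ on $J^m\times\R$ is bracket generating and has $5$-dimensional cube. On $M_k^\circ=J^r\times\R$ its $k$th Cartan prolongation is
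\begin{equation}\label{eq:prk}
\pr^kD_F=\Big\langle \p_{y_r},\ \ \p_x+\sum_{i<r}y_{i+1}\p_{y_i}+F\p_z\Big\rangle ,
\end{equation}
and the case $k=0$ is the definition of $D_F$. We write $o$ for the origin of $M_k^\circ$.

We use the following standard equivalences; see \cite{DZ11}. Let $\psi$ be a transformation of the $(x,y)$-plane which permutes the lines $x=\mathrm{const}$, prolonged to jets. Suppose that $\psi^*(F_2\,dx)=(cF_1+\TD h)\,dx$, where $c\neq0$ is a constant and $h$ is a function on $J^{m-1}$. Then
\begin{equation}\label{eq:equiv}
(j,z)\mapsto\big(\psi(j),\,cz+h(j)\big)
\end{equation}
maps $D_{F_1}$ to $D_{F_2}$, and the same formula gives its prolongation to $M_k^\circ$. We write $F_1\equiv F_2$ if $F_1-F_2=\TD h$ for a function $h$ on $J^{m-1}$.

On level $k$ we give the coordinates the weights
\begin{equation}\label{eq:weights}
\mathrm{wght}(x)=1,\qquad \mathrm{wght}(y_i)=r+1-i,\qquad \mathrm{wght}(z)=2k+3 .
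\end{equation}
A germ has \emph{weight at least $w$} if all monomials in its Taylor series do. Note that $y_m^2$ has weight $2k+2$ and that $\TD$ lowers weights by one.

\subsection{The Flat Model}

Let $D_0$ be the distribution with $F=y_m^2$. Its symmetry algebra is $\fg=\mathfrak{gl}_2(\R)\ltimes\mathfrak{heis}_{2n-5}$ \cite{DZ09}. On $M_k^\circ$ it is spanned by $X=\p_x$, $\eta=\p_z$, and
\begin{align*}
H&=-2x\p_x-\sum_{i}(2m-1-2i)\,y_i\p_{y_i},\qquad E=-\sum_i y_i\p_{y_i}-2z\p_z,\\
Y&=-x^2\p_x-\sum_i\big((2m-1-2i)\,xy_i+i(2m-i)\,y_{i-1}\big)\p_{y_i}-m^2y_{m-1}^2\p_z,\\
\ve_s&=\sum_i\phi_s^{(i)}\p_{y_i}+2\sum_{j=0}^{m-1}(-1)^j\phi_s^{(m+j)}y_{m-1-j}\,\p_z,\qquad \phi_s=\frac{x^{2m-s}}{(2m-s)!},\quad 1\leq s\leq 2m,
\end{align*}
where $0\leq i\leq r$. We have $[H,X]=2X$, $[H,Y]=-2Y$, and $[X,Y]=H$, and $E$ commutes with $X,H,Y$. Further, $[E,\ve_s]=\ve_s$, and $[X,\ve_s]=\ve_{s+1}$ for $s<2m$.

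The weights \eqref{eq:weights} induce the grading of $\fg$ used in \cite[\S5]{DDZ}. Its negative part $\fs^{k,n}=\langle X,\ve_{d+1},\dots,\ve_{2m},\eta\rangle$ acts simply transitively on $M_k^\circ$, and $\pr^kD_0$ is the flat distribution with this symbol. Its non-negative part
\[
\fh=\langle H,E,Y,\ve_1,\dots,\ve_d\rangle
\]
is the isotropy algebra at $o$.

\begin{lemma}\label{lem:symbol}
If $F_{y_my_m}\neq0$ and $0\leq k\leq m-1$, then $\pr^kD_F$ has symbol $\fs^{k,n}$ at each point of $M_k^\circ$.
\end{lemma}

\begin{proof}
The Euler--Lagrange equation of $F$ is a nonsingular equation of order $2m>r$, so each $r$-jet is the jet of an extremal. Translate $x$ and subtract this extremal from $y$. The terms of $F$ of degree at most one in $y_0,\dots,y_m$ then form a total derivative. By \eqref{eq:equiv} we may therefore assume that the point is $o$ and that $F-y_m^2$ has weight at least $2k+3$.

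Now a bracket of length $j$ of the generators \eqref{eq:prk} has the same value at $o$ as in the flat model, modulo coordinate vectors of weight less than $j$. In the flat model the values of these brackets span the coordinate vectors of weight $j$. Hence the growth vectors agree, and the same Lie polynomials vanish in the two symbols.
\end{proof}

Let $T=T_oM_k^\circ$ and $W=\langle\p_{y_0},\dots,\p_{y_r}\rangle\subseteq T$. A vector field $\xi$ vanishing at $o$ acts on $T$ by $\bar\xi(v)=[\xi,v](o)$. The eigenspaces of $\bar E$ are $\langle\p_x\rangle$, $W$, and $\langle\p_z\rangle$, with eigenvalues $0$, $1$, and $2$. Moreover,
\begin{equation}\label{eq:isotropy}
\begin{gathered}
\bar H\p_x=2\p_x,\qquad \bar H\p_{y_i}=(2m-1-2i)\p_{y_i},\qquad \bar H\p_z=0,\\
\bar Y\p_{y_i}=(i+1)(2m-1-i)\p_{y_{i+1}}\quad(i<r),\qquad \bar Y\p_x=\bar Y\p_{y_r}=\bar Y\p_z=0,\\
dz(\bar\ve_1\p_{y_0})\neq 0\quad\text{if } d\geq 1 .
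\end{gathered}
\end{equation}
The eigenvalues of $\Gamma=\frac12\bar H+(k+\frac32)\bar E$ are the weights \eqref{eq:weights}. We say that $L\in\End T$ has \emph{bidegree} $(w,\nu)$ if
\[
[L,\Gamma]=wL,\qquad [L,\bar E]=\nu L .
\]
For example, $\bar Y$ has bidegree $(1,0)$. An operator of bidegree $(w,0)$ with $w\neq0$ preserves $W$, kills $\p_x$ and $\p_z$, and has $H$-weight $-2w$.

\subsection{Cartan Geometries of Arbitrary Type}

The following definition is that of a Cartan geometry modeled on a skeleton; see \cite{Sharpe,Greg}. It includes the usual definition, in which $\fa$ is a Lie algebra. All manifolds and Lie groups are second countable.

\begin{definition}\label{def:cartan}
Let $P$ be a Lie group with Lie algebra $\fp$, and let $\fa$ be a finite-dimensional $P$-module containing the adjoint module $\fp$. A Cartan geometry of type $(\fa,P)$ on a manifold $U$ is a principal $P$-bundle $\PP\to U$ with a $P$-equivariant absolute parallelism $\omega\in\Omega^1(\PP;\fa)$ which takes each fundamental vector field to its generator.

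A Cartan geometry on an open set $U\subseteq M_k$ is invariant if, whenever the prolongation of a local symmetry of $D$ takes a point $q\in U$ into $U$, its germ at $q$ is covered by a local automorphism of $(\PP,\omega)$.
\end{definition}

We write $p\cdot v$ for the action of $p\in\fp$ on $v\in\fa$. A point $b\in\PP$ over $q$ identifies $T_qU$ with $\fa/\fp$, and so gives a representation $p\mapsto\bar p$ of $\fp$ on $T_qU$. Its image
\[
\fl_q\subseteq\End T_qU
\]
is independent of $b$. We call it the \emph{structure algebra} at $q$. The structure algebras form a smooth subbundle of $\End TU$, and this subbundle is preserved by all local automorphisms.

The next lemma is a form of the usual description of homogeneous Cartan geometries by linear maps \cite[\S1.5.15]{CS}. We prove it because our definition of invariance does not ask that the lifts of symmetries be unique or depend smoothly on parameters.

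\begin{lemma}\label{lem:lift}
Consider an invariant Cartan geometry on $U$, and a Lie algebra $\mathfrak f$ of germs at $q\in U$ of prolonged infinitesimal symmetries whose values span $T_qU$. After passing to a quotient geometry with the same structure algebras, there are linear maps $\alpha:\mathfrak f\to\fa$ and $\pi:\fa\to T_qU$ such that $\ker\pi=\fp$, $\pi(\alpha\xi)=\xi(q)$, $\pi(p\cdot v)=\bar p\,\pi(v)$, and
\begin{equation}\label{eq:alpha}
\alpha[\xi,\zeta]=\alpha\xi\cdot\alpha\zeta\qquad\text{whenever }\xi(q)=0 .
\end{equation}
In particular, $\bar\xi=\overline{\alpha\xi}\in\fl_q$ whenever $\xi(q)=0$.
\end{lemma}

\begin{proof}
Put $P^0=P$, and let $P^{i+1}$ consist of the elements of $P^i$ which act trivially on $\fa/\fp^i$, where $\fp^i$ is the Lie algebra of $P^i$. These are closed normal subgroups of $P$. Their Lie algebras stabilize, and hence so do the groups, say at $P^s$ with $s\geq1$. Put $\PP_i=\PP/P^i$. The form $\omega$ modulo $\fp^s$ descends to a Cartan geometry on $\PP_s$ with the same structure algebras.

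The form $\omega$ modulo $\fp^i$ identifies $\PP_{i+1}$ with a reduction of the frame bundle of $\PP_i$ to the group $P^i/P^{i+1}$. The map of $\PP_{i+1}$ induced by an automorphism is the natural lift of the map it induces on $\PP_i$. A smooth map into a frame bundle with values in a reduction is smooth as a map into that reduction. By induction on $i$, the flow of each $\xi\in\mathfrak f$ thus lifts to a smooth flow of automorphisms of $\PP_s$. The generators $\hat\xi$ of these flows are obtained by iterated natural lifts, so $\xi\mapsto\hat\xi$ preserves brackets.

Replace $\PP$ by $\PP_s$, fix $b$ over $q$, and put $\alpha\xi=-\omega_b(\hat\xi)$. Let $\pi$ be the composition of $-\omega_b^{-1}$ with the projection to $T_qU$. Since $\hat\xi$ preserves $\omega$, we have $\omega([\hat\xi,\hat\zeta])=\hat\xi\big(\omega(\hat\zeta)\big)$. If $\xi(q)=0$, then $\hat\xi$ is vertical at $b$. The function $\omega(\hat\zeta)$ is equivariant, so the right-hand side at $b$ equals $-\omega_b(\hat\xi)\cdot\omega_b(\hat\zeta)$. This is \eqref{eq:alpha}.
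\end{proof}

\section{Invariant Cartan Geometries on the Flat Model}\label{sec:flat}

From now on $k\leq m-2$, so that $d\geq1$. Define
\begin{equation}\label{eq:a}
(a,i_0)=\begin{cases}(2k+2,\,0)&\text{if }d\geq 2,\\ (2k,\,1)&\text{if }d=1.\end{cases}
\end{equation}
Since $m\geq3$, in both cases we have
\begin{equation}\label{eq:ineq}
a\geq2,\qquad i_0\neq d-1,\qquad i_0+a<r .
\end{equation}

\begin{prop}\label{prop:flat}
Suppose that a neighborhood of $o$ in $M_k^\circ$ carries a Cartan geometry which is invariant under the local symmetries of $D_0$. Then $\fl_o$ contains $\bar H$ and $\bar E$, and each $L\in\fl_o$ of bidegree $(a,0)$ satisfies $L\p_{y_{i_0}}=0$.
\end{prop}

Apply Lemma \ref{lem:lift} with $\mathfrak f=\fg$. It gives the first assertion, and it gives a map $\alpha:\fg\to\fa$ with $\fa=\fp+\alpha(\fg)$ and $\alpha^{-1}(\fp)=\fh$. The algebra $\fh$ acts on $\fa$ through $\alpha$. In order to prove the second assertion, we first extend this action to $X$.

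\subsection{The Action of $\slt$ on the Model Space}

\begin{lemma}\label{lem:sl2}
The formula
\[
X(p+\alpha\xi)=-p\cdot\alpha X+\alpha[X,\xi],\qquad p\in\fp,\ \xi\in\fg,
\]
defines an operator on $\fa$. Together with $H$ and $Y$ it makes $\fa$ an $\slt$-module, and this action commutes with $E$. For $p,p'\in\fp$ we have
\begin{equation}\label{eq:leibniz}
X[p,p']=p\cdot Xp'-p'\cdot Xp .
\end{equation}
\end{lemma}

\begin{proof}
If $p+\alpha\xi=0$, then $\xi\in\fh$ and $-p\cdot\alpha X=\alpha[\xi,X]$, so the operator is well defined. On $\alpha(\fg)$ the required relations are those of the adjoint action. For $\xi\in\fh$ and $p\in\fp$,
\[
\alpha\xi\cdot Xp-X(\alpha\xi\cdot p)=-\alpha\xi\cdot p\cdot\alpha X+[\alpha\xi,p]\cdot\alpha X=-p\cdot\alpha[\xi,X].
\]
For $\xi=H,Y,E$ the right-hand side is $2Xp$, $-Hp$, and $0$, respectively, as required. Finally, \eqref{eq:leibniz} is the identity $[p,p']\cdot\alpha X=p\cdot p'\cdot\alpha X-p'\cdot p\cdot\alpha X$.
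\end{proof}

Let $\fa_c$ be the generalized eigenspace of $E$ with eigenvalue $c$, and put $\fp_c=\fp\cap\fa_c$. Each $\fa_c$ is an $\slt$-module. We have $\fp_0\cdot\fa_1\subseteq\fa_1$, $\pi(\fa_0)=\langle\p_x\rangle$, and $\pi(\fa_1)=W$.

Regard $dx$ and $dz$ as functionals on $\fa$ by means of $\pi$. By \eqref{eq:isotropy}, both are killed by $Y$, and their $H$-weights are $-2$ and $0$. Hence $dz$ is $\slt$-invariant, and \eqref{eq:leibniz} gives
\begin{equation}\label{eq:sym}
dz(p\cdot Xp')=dz(p'\cdot Xp),\qquad p,p'\in\fp .
\end{equation}
The functional $dx$ generates a $3$-dimensional submodule of $\fa^*$. Let $\fk$ be the annihilator of this submodule in $\fa_0$. Then $\fk$ is an $\slt$-module contained in $\fp_0$, and it contains every vector of $\fa_0$ with $H$-weight less than $-2$.

Now define
\[
\fq=\{u\in\fa_1:\ X^iu\in\fp\ \text{ for }0\leq i<d\},\qquad \sigma:\fq\to W,\quad \sigma(u)=\pi(X^du).
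\]
The vector $u_0=\alpha\ve_1$ lies in $\fq$, and $\sigma(u_0)=\ve_{d+1}(o)=\p_{y_r}$.

\begin{lemma}\label{lem:sigma}
If $Z\in\fk$ or $Z=\alpha Y$, then $[Z,\fq]\subseteq\fq$ and $\sigma[Z,u]=\bar Z\sigma(u)$ for $u\in\fq$. If some element of $\fk$ with nonzero $H$-weight acts nontrivially on $W$, then $\sigma$ is onto.
\end{lemma}

\begin{proof}
For $Z\in\fk$, all the vectors $X^jZ$ lie in $\fp$. Induction with \eqref{eq:leibniz} gives
\[
X^i[Z,u]=\sum_{j=0}^i\binom ij (X^jZ)\cdot X^{i-j}u,\qquad 0\leq i\leq d .
\]
Every term lies in $\fp$, except possibly $Z\cdot X^du$. This proves the first assertion for $Z\in\fk$. For $Z=\alpha Y$ it follows from the identity $X^iY=YX^i+i(H-i+1)X^{i-1}$.

By \eqref{eq:isotropy}, the operators $\bar H-d$ and $\bar Y$ on $W$ are part of an irreducible $\slt$-triple $(X_W,\bar H-d,\bar Y)$. The restriction map $\fk\to\End W$ commutes with $H$ and $Y$. A vector of a finite-dimensional $\slt$-module which is killed by $H$ and $Y$ is invariant. Applying this to $\Hom(\fk,\End W)$, we see that the image of $\fk$ is a submodule of $\End W$. Under our hypothesis it contains a highest weight vector of positive weight. Hence it contains $X_W^j$ for some $1\leq j\leq r$.

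The space $\sigma(\fq)$ is nonzero and stable under $\bar Y$, so it equals $\langle\p_{y_s},\dots,\p_{y_r}\rangle$ for some $s$. It is also stable under $X_W^j$, which sends $\p_{y_{\max(s,j)}}$ to a nonzero multiple of $\p_{y_{\max(s-j,0)}}$. Therefore $s=0$.
\end{proof}

\subsection{The Restriction on the Structure Algebra}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Suppose that $L\in\fl_o$ has bidegree $(a,0)$ and that $L\p_{y_{i_0}}\neq0$. The map $\fp\to\fl_o$ commutes with $H$ and $E$, so $L=\bar Z$ for some $Z\in\fp_0$ of $H$-weight $-2a\leq-4$. Thus $Z\in\fk$, and $\sigma$ is onto by Lemma \ref{lem:sigma}. For $u,u'\in\fq$, equation \eqref{eq:sym} with $p=u$ and $p'=X^{d-1}u'$ reads
\begin{equation}\label{eq:key}
dz\big(\bar u\,\sigma(u')\big)=dz\big((X^{d-1}u')\cdot Xu\big).
\end{equation}

If $d\geq2$, then $Xu\in\fp$, so the right-hand side vanishes. Taking $u=u_0$ and $\sigma(u')=\p_{y_0}$ contradicts the last line of \eqref{eq:isotropy}.

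If $d=1$, then \eqref{eq:key} says that $dz(\bar u\,\sigma(u'))$ is symmetric in $u$ and $u'$. It therefore defines a symmetric bilinear form $\beta$ on $W$, with $\beta(\sigma(u),v)=dz(\bar uv)$. By Lemma \ref{lem:sigma},
\[
\beta(L\sigma(u),v)+\beta(\sigma(u),Lv)=dz\big([L,\bar u]v+\bar uLv\big)=dz(L\bar uv)=0,
\]
and the same holds with $\bar Y$ in place of $L$. Taking $u=u_0$ shows that $\beta(\p_{y_r},\p_{y_0})\neq0$. Invariance under $\bar Y$ then gives $\beta(\p_{y_{r-1}},\p_{y_1})\neq0$. Since $a=r-2$, the vector $L\p_{y_1}$ is a nonzero multiple of $\p_{y_{r-1}}$. But invariance under $L$ and symmetry give $\beta(L\p_{y_1},\p_{y_1})=0$, a contradiction.
\end{proof}

\section{Two Equivalent Cubic Lagrangians}\label{sec:cubic}

In this section, quadratic and cubic forms are forms in $y_0,\dots,y_m$ whose coefficients are germs at $0$ of analytic functions of $x$. Our goal is the following proposition, in which $a$ and $i_0$ are given by \eqref{eq:a}.

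\begin{prop}\label{prop:cubic}
There are cubic forms $C_1,C_2$ of weight at least $2k+2+a$, and a germ of an equivalence $\Phi$ from $D_{F_1}$ to $D_{F_2}$, where $F_i=y_m^2+C_i$, with the following properties. The prolongation of $\Phi$ to $M_k^\circ$ fixes $o$, and its differential at $o$ is
\[
A=(1+Z+Z')(1+e+e'),
\]
where
\begin{enumerate}[label=(\roman*)]
\item $Z$ has bidegree $(a,0)$, and $dy_{i_0+a}(Z\p_{y_{i_0}})\neq0$;
\item $e$ has bidegree $(0,-1)$, and $e^2=0$, $e\,\p_{y_{i_0}}=0$, $dy_{i_0+a}\circ e=0$;
\item the components of $Z'$ have bidegrees $(w,0)$ with $w>a$, and those of $e'$ have bidegrees $(w,-1)$ with $w\geq a$.
\end{enumerate}
\end{prop}

The function $y=0$ will be an extremal of $F_1$ with second variation $y_m^2$. We shall arrange for $F_1$ to have another extremal with the same $r$-jet at $0$, along which the second variation is $y_m^2$ written in different coordinates.

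\subsection{Quadratic Lagrangians Modulo Total Derivatives}

Let $\QQ_w$ be the space of quadratic forms of weight at least $2k+2+w$. The relations
\[
c\,y_iy_{i+1}\equiv-\tfrac12c'y_i^2,\qquad c\,y_iy_j\equiv-c'y_iy_{j-1}-c\,y_{i+1}y_{j-1}\quad(j\geq i+2)
\]
preserve weights. They reduce each $Q\in\QQ_w$ to the form
\begin{equation}\label{eq:normal}
Q\equiv\sum_{s=0}^mc_s(x)\,y_{m-s}^2,\qquad c_s=O(x^{w-2s}).
\end{equation}

\begin{lemma}\label{lem:divisible}
Let $Q\in\QQ_w$. Suppose that $w\geq2k+1$, or that $w=2k$ and $c_k(0)=0$ in \eqref{eq:normal}. Then $Q\equiv R$ for some $R\in\QQ_w$ divisible by $x^{k+1}$.
\end{lemma}

\begin{proof}
Let $I$ denote integration from $0$ to $x$. Integrating by parts $s$ times, we get
\[
c_s\,y_{m-s}^2\equiv(-1)^s(I^sc_s)\,\TD^s(y_{m-s}^2).
\]
The right-hand side involves only $y_0,\dots,y_m$ and lies in $\QQ_w$. The function $I^sc_s$ vanishes to order at least $\max(s,w-s)$. This number is at least $k+1$ unless $w=2k$ and $s=k$. In that case the condition $c_k(0)=0$ supplies the missing order.
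\end{proof}

Consider the germ of a point transformation
\begin{equation}\label{eq:g}
g(x,y)=\big(x+\rho x^{a+1},\ (1+\tau x^a)y\big),\qquad
(\rho,\tau)=\begin{cases}(0,\,1)&\text{if }d\geq2,\\(m,\,2m-1)&\text{if }d=1,\end{cases}
\end{equation}
and define a quadratic form $Q_g$ by $g^*(y_m^2\,dx)=Q_g\,dx$.

\begin{lemma}\label{lem:g}
We have $Q_g\equiv y_m^2+R$ for some $R\in\QQ_a$ divisible by $x^{k+1}$.
\end{lemma}

\begin{proof}
The part of $Q_g$ which has degree $j$ in $(\rho,\tau)$ has weight $2k+2+ja$. Hence $Q_g-y_m^2\in\QQ_a$. If $d\geq2$, then $a=2k+2$ and Lemma \ref{lem:divisible} applies.

Let $d=1$, so that $k=m-2$ and $a=2k=2m-4$. We must check that $c_k(0)=0$. This number depends only on the part of $Q_g-y_m^2$ of lowest weight, which is the first variation
\[
Q=2y_m\TD^m\big(\tau x^ay_0-\rho x^{a+1}y_1\big)+\TD\big(\rho x^{a+1}y_m^2\big).
\]
By \eqref{eq:normal}, $Q\equiv\sum_{j=2}^mb_jx^{2j-4}y_j^2$ with constants $b_j$, and $b_2=c_k(0)$.

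The two expressions have the same Euler--Lagrange operator. For the first it equals $2(-1)^m(\p^{2m}\circ\Theta+\Theta^*\circ\p^{2m})$, where $\Theta=\tau x^a-\rho x^{a+1}\p$ and $\Theta^*$ is the formal adjoint. Apply both operators to $x^t$, and write $(t)_j=t(t-1)\cdots(t-j+1)$. We obtain
\[
(-1)^m\Big[(\tau-\rho t)(t+2m-4)_{2m}+\big(\tau+\rho(t-3)\big)(t)_{2m}\Big]=\sum_{j=2}^m(-1)^jb_j\,(t)_j\,(t+j-4)_j .
\]
Differentiate at $t=2$. The terms with $j\geq3$ on the right have a double zero there, so
\[
-2(-1)^m(2m-3)!\,\big(m\tau-(2m-1)\rho\big)=-2b_2 .
\]
Thus $b_2=0$ by the choice of $\rho$ and $\tau$.
\end{proof}

\subsection{Constructing the Equivalence}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
Take $R$ from Lemma \ref{lem:g}. The Euler--Lagrange equation of $y_m^2+\frac12R$ is a linear equation of order $2m$ which is nonsingular at $x=0$. Since $r+1\leq2m-1$, it has a solution $\phi$ with $\phi^{(i)}(0)=\delta_{i,r+1}$ for $0\leq i<2m$. The Euler--Lagrange operator of $R\in\QQ_a$ sends $O(x^t)$ to $O(x^{t+a-2m})$. Hence $\phi^{(2m)}=O(x^{r+1+a-2m})$, and so
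\begin{equation}\label{eq:phi}
\phi=\frac{x^{r+1}}{(r+1)!}+O(x^{r+1+a}).
\end{equation}

Put $\p_\phi=\sum_{i=0}^m\phi^{(i)}\p_{y_i}$. The function $\phi^{(m)}$ is $x^{k+1}$ times a unit, and $\phi^{(i)}/\phi^{(m)}$ is analytic and $O(x^{m-i})$. Replace the coordinates $y_i$ with $i<m$ by $y_i-(\phi^{(i)}/\phi^{(m)})y_m$. This change preserves the filtration by weight, and it turns $\p_\phi$ into $\phi^{(m)}\p_{y_m}$. The form $R/\phi^{(m)}$ has analytic coefficients. Integrating it with respect to $y_m$ in the new coordinates, we obtain a cubic form $C_1$ of weight at least $2k+2+a$ with
\[
\p_\phi C_1=R .
\]

Let $F_1=y_m^2+C_1$. Taylor's formula gives
\[
F_1(y+\phi)=F_1(\phi)+\p_\phi\big(y_m^2+\tfrac12R\big)+(y_m^2+R)+C_1 .
\]
The first term is a function of $x$ which vanishes at $0$. The second term is linear in $y$. By the choice of $\phi$, integration by parts expresses it as $\TD\big(\sum_{i<m}p_i(x)y_i\big)$. By \eqref{eq:phi} it equals $2x^{k+1}y_m/(k+1)!$ plus terms of weight at least $2k+2+a$. Consequently,
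\begin{equation}\label{eq:momenta}
\sum_{i<m}p_i(0)y_i=2(-1)^{k+1}y_{d-1}+\big(\text{terms of weight at least }2k+3+a\big).
\end{equation}
Using Lemma \ref{lem:g} for the third term, we conclude that
\[
F_1(y+\phi)=Q_g+C_1+\TD h,\qquad h=O(x^2)+\sum_{i<m}p_i(x)y_i+(\text{a quadratic form}).
\]

By \eqref{eq:equiv}, the map $\Psi(x,y,z)=(x,y+\phi,z+h)$ takes $D_{Q_g+C_1}$ to $D_{F_1}$. Its prolongation fixes $o$, because $\phi=O(x^{r+1})$. Its differential at $o$ sends $\p_x$ to $\p_x+\p_{y_r}$, sends $\p_{y_i}$ to $\p_{y_i}+p_i(0)\p_z$ for $i<m$, and fixes the other coordinate vectors. By \eqref{eq:momenta}, the inverse of this differential is $1+e+e'$, where $e'$ is as in (iii),
\[
e\,\p_x=-\p_{y_r},\qquad e\,\p_{y_{d-1}}=2(-1)^k\p_z,
\]
and $e$ kills the other coordinate vectors. Now (ii) follows from \eqref{eq:ineq}.

Define the cubic form $C_2$ by $g^*(C_2\,dx)=C_1\,dx$. It has weight at least $2k+2+a$, and $g$, extended trivially to $z$, takes $D_{Q_g+C_1}$ to $D_{F_2}$. The differential of $g$ at $o$ fixes $\p_x$ and $\p_z$. On $W$ it is the action of $g$ on $r$-jets at $0$. The graph of $x^i$ is mapped to the graph of $x^i+(\tau-\rho i)x^{i+a}+O(x^{i+2a})$. Thus the differential is $1+Z+Z'$, where $Z'$ is as in (iii) and
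\[
Z\p_{y_i}=(\tau-\rho i)\frac{(i+a)!}{i!}\,\p_{y_{i+a}}\qquad(i+a\leq r).
\]
The number $\tau-\rho i_0$ is $1$ if $d\geq2$ and $m-1$ if $d=1$, which gives (i). The map $\Phi=g\circ\Psi^{-1}$ has all the required properties.
\end{proof}

\section{Nonexistence of Natural Cartan Connections on Lower Cartan Prolongations}\label{sec:proof}

\subsection{The Construction of the Distribution}

We place rescaled copies of $F_1$ and $F_2$ at a sequence of points converging to the origin. Gluing germs along a convergent sequence is a familiar way to obtain continuity from locality in the theory of natural bundles and operators; see \cite{ET} and \cite[Chapter V]{KMS}.

Fix $k$, and let $F_1,F_2$ be as in Proposition \ref{prop:cubic}. For $\lambda,\mu>0$, let $\delta=\delta_{\lambda,\mu}$ be the linear map
\[
x\mapsto\lambda x,\qquad y_i\mapsto\mu\lambda^{r+1-i}y_i,\qquad z\mapsto\mu^2\lambda^{2k+3}z .
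\]
If $L\in\End T$ has bidegree $(w,\nu)$, then $\delta^{-1}L\delta=\lambda^w\mu^\nu L$. By \eqref{eq:equiv}, the map $\delta$ takes the distribution of the Lagrangian
\begin{equation}\label{eq:rescale}
F_i^{\lambda,\mu}=y_m^2+\mu\lambda^a\,C_{i,\lambda},\qquad C_{i,\lambda}=\lambda^{-2k-2-a}\,C_i\circ\delta_{\lambda,1},
\end{equation}
to $D_{F_i}$. Since $C_i$ has weight at least $2k+2+a$, the coefficients of $C_{i,\lambda}$ are analytic in $(\lambda,x)$ for $0\leq\lambda\leq1$ and $x$ in a fixed interval about $0$. Therefore $F_i^{\lambda,\mu}\to y_m^2$ in the $C^\infty$ topology on a fixed ball along each of the two sequences
\begin{equation}\label{eq:seq}
(\lambda,\mu)=(1,\,1/t)\qquad\text{and}\qquad(\lambda,\mu)=(1/t,\,t^{a-1}),\qquad t=1,2,\dots
\end{equation}

Letting $i$ and $k$ vary, we obtain $4(m-1)$ sequences of Lagrangians. Partition the positive integers into infinite sets, one for each sequence. For each $j$, choose a bump function $\chi_j$ on $J^m$ which equals $1$ near the origin and is supported in a sufficiently small ball of radius at most $2^{-j-2}$. In the sequence to which $j$ is assigned, choose a term $F_i^{\lambda_j,\mu_j}$ with $t\geq j$ so far out that
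\[
B_j=\chi_j\cdot\big(F_i^{\lambda_j,\mu_j}-y_m^2\big)\qquad\text{satisfies}\qquad\|B_j\|_{C^{j+2}}<2^{-j}.
\]
Define
\begin{equation}\label{eq:F}
F=y_m^2+\sum_{j\geq1}B_j(x-2^{-j},y_0,\dots,y_m).
\end{equation}
The summands have disjoint supports in $\{x>0\}$, and the series converges in every $C^s$ norm. Thus $F$ is smooth, $F_{y_my_m}>1$, and $F-y_m^2$ has compact support. It vanishes for $x\leq0$, and hence to infinite order at the origin.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be given by \eqref{eq:F}. Item (1) is Lemma \ref{lem:symbol}. For item (2), fix $k\leq m-2$, and suppose that a neighborhood $U$ of $o$ in $M_k^\circ$ carries an invariant Cartan geometry. We use the coordinates to identify all tangent spaces with $T$.

For $x<0$ the distribution is the flat model, and translations in $x$ are local symmetries. The structure algebra is therefore constant along the negative $x$-axis near $o$, and by continuity it equals $\fl_o$ there. Applying Proposition \ref{prop:flat} at a point of this axis, we find that $\bar H,\bar E\in\fl_o$ and
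\begin{equation}\label{eq:restriction}
L\p_{y_{i_0}}=0\qquad\text{for each }L\in\fl_o\text{ of bidegree }(a,0).
\end{equation}
In particular, $\fl_o$ is bigraded and contains $\Gamma$. Choose a bigraded complement $\mathfrak c$ of $\fl_o$ in $\End T$.

Let $q_j\in M_k^\circ$ be the point with $x=2^{-j}$ and all other coordinates zero, and put $\delta_j=\delta_{\lambda_j,\mu_j}$. Consider only those $j$ with $q_j\in U$ which are assigned to the four sequences of level $k$. If $j$ is assigned to $F_i$, then a translation followed by $\delta_j$ takes the germ of $\pr^kD_F$ at $q_j$ to the germ of $\pr^kD_{F_i}$ at $o$. Composing two such maps, with or without $\Phi$ between them, gives prolonged local symmetries of $D_F$. By invariance, there are subspaces $\fl_1,\fl_2\subseteq\End T$ such that
\begin{equation}\label{eq:transport}
\fl_{q_j}=\delta_j^{-1}\fl_i\,\delta_j\quad\text{if $j$ is assigned to $F_i$},\qquad\text{and}\qquad\fl_2=A\,\fl_1A^{-1}.
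\end{equation}

Since $\fl_{q_j}\to\fl_o$, the space $\fl_{q_j}$ is complementary to $\mathfrak c$ for large $j$. Conjugation by $\delta_j$ preserves $\fl_o$ and $\mathfrak c$, so $\fl_i$ is the graph of a linear map $S_i:\fl_o\to\mathfrak c$. Passing from $\fl_i$ to $\delta_j^{-1}\fl_i\delta_j$ multiplies the component of $S_i$ which shifts bidegrees by $(w,\nu)$ by the factor $\lambda_j^w\mu_j^\nu$. If this component is nonzero, the factor must tend to zero along both sequences \eqref{eq:seq}. This gives $\nu>0$ and $w>(a-1)\nu$. Since $w$ and $\nu$ are integers,
\begin{equation}\label{eq:cone}
\text{each nonzero component of $S_1$ or $S_2$ has }\ \nu\geq1\ \text{ and }\ w\geq a .
\end{equation}

Put $K_i=S_i(\Gamma)$. Then $\Gamma+K_i\in\fl_i$, so by \eqref{eq:transport}
\[
L=A(\Gamma+K_1)A^{-1}-(\Gamma+K_2)\in\fl_2 .
\]
Let a superscript $(a)$ denote the sum of the components with $w=a$. By Proposition \ref{prop:cubic},
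\[
A=\big(1+Z+e'^{(a)}(1-e)+\cdots\big)(1+e),
\]
where the dots stand for components with $w>a$. The factor $1+e$ commutes with $\Gamma$ and has inverse $1-e$. Hence $L$ has no components with $w<a$, and
\[
L^{(a)}=aZ+a\,e'^{(a)}(1-e)+(1+e)K_1^{(a)}(1-e)-K_2^{(a)} .
\]
The space $\fl_2$ is the graph of $S_2$, which strictly raises $w$. Therefore $L^{(a)}\in\fl_o$.

Take the component of $L^{(a)}$ with $\nu=0$, which also lies in $\fl_o$. The second and fourth terms do not contribute to it. If $K'$ and $K''$ are the components of $K_1$ of bidegrees $(a,1)$ and $(a,2)$, we obtain
\[
L_0=aZ+eK'-K'e-eK''e\in\fl_o .
\]
This operator has bidegree $(a,0)$. By items (i) and (ii) of Proposition \ref{prop:cubic},
\[
dy_{i_0+a}(L_0\p_{y_{i_0}})=a\,dy_{i_0+a}(Z\p_{y_{i_0}})\neq0,
\]
which contradicts \eqref{eq:restriction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \cite[\S3.6]{DDZ}, the symbol $\fs^{n-4,n}$ admits a linear invariant normalization condition, so Tanaka--Morimoto theory \cite[Theorem 3.10.1]{Morimoto} gives a natural Cartan geometry on level $n-4$. A natural Cartan geometry on a level $k\leq n-5$, applied to the distribution of Theorem \ref{thm:main}, would be defined on $M_k^\circ$ by item (1) and would contradict item (2).
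\end{proof}

\begin{remark}
A linear invariant normalization condition for $\fs^{k,n}$ would produce a natural Cartan geometry on level $k$. Thus Theorem \ref{thm:main} implies the nonexistence theorem of \cite[\S5.2]{DDZ}. The proof in the arXiv version of that paper uses the cochain $\ve_{n-3-k}^*\wedge\eta^*\otimes\ve_{2n-6}$ as an element of $C^2_+$. This cochain has weight $k+6-n$, so as written that proof covers $k=n-5$. The argument above covers all $k\leq n-5$.
\end{remark}

\begin{remark}
The gluing was used only to make the structure algebras of the Lagrangians \eqref{eq:rescale} converge to that of the flat model. These Lagrangians belong to analytic families with parameters $(\mu\lambda^a,\lambda)$. The same proof therefore excludes, for $k\leq n-5$, any natural Cartan geometry on analytic Monge distributions whose structure algebras vary continuously in analytic families. We do not know whether the distribution in Theorem \ref{thm:main}\,(2) can itself be chosen analytic.

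The theorem concerns geometries defined on the whole locus of constant symbol, as in Tanaka--Morimoto theory. It does not exclude constructions on smaller open sets where some invariant is nonzero.
\end{remark}

\subsection{A Homogeneous Example}

For $k=0$ and for connections modeled on $(\fg,\fh)$, there is an analytic counterexample, and the obstruction is present at every point. It uses the classical $\slt$ symmetry of the Lagrangian $y_m^{2/(m+1)}$; see \cite{Olver}.

\begin{prop}
Let $m\geq3$, and let $D$ be the distribution of the equation $z'=(y^{(m)})^{2/(m+1)}$ on $\{y_m>0\}$. Then $D$ is homogeneous and has symbol $\fs^{0,n}$. No nonempty open subset of its ambient manifold carries an invariant Cartan geometry of type $(\fg,P)$, where $P$ has Lie algebra $\fh$ (for $k=0$) and acts on $\fg$ through the adjoint action of $\fh$.
\end{prop}

\begin{proof}
The symbol is given by Lemma \ref{lem:symbol}. Translations of $x$ and $z$, addition to $y$ of polynomials of degree less than $m$, and a simultaneous scaling of $y$ and $z$ generate a transitive group of symmetries. So it suffices to consider neighborhoods of the point $q$ where $y_m=1$ and the other coordinates vanish. The vector field
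\[
\xi=x^2\p_x+\sum_{i=0}^m\big((m-1-2i)\,xy_i+i(m-i)\,y_{i-1}\big)\p_{y_i}
\]
is the prolongation of $x^2\p_x+(m-1)xy\,\p_y$. It preserves $y_m^{2/(m+1)}dx$, so it is a symmetry of $D$, and it vanishes at $q$. Its linearization $\bar\xi$ is nilpotent, with Jordan blocks on $\langle\p_{y_0},\dots,\p_{y_{m-1}}\rangle$, $\langle\p_x,\p_{y_m}\rangle$, and $\langle\p_z\rangle$. Thus $\bar\xi^{\,2}\neq0$ and $\bar\xi^{\,m}=0$.

If an invariant geometry of the stated type existed, then by Lemma \ref{lem:lift} the operator $\bar\xi$ would be conjugate to $\bar\zeta$ for some $\zeta\in\fh$. The algebra $\fh$ acts on $T$ by triangular matrices, so nilpotency forces $\zeta=cY+\sum_{s\leq d}c_s\ve_s$. The operators $\bar\ve_s$ send $\p_x$ into $\langle\p_{y_m}\rangle$, send $W$ into $\langle\p_z\rangle$, and kill $\p_{y_m}$ and $\p_z$. If $c=0$, then $\bar\zeta^{\,2}=0$. If $c\neq0$, then $\bar\zeta^{\,m}\p_{y_0}\neq0$ by \eqref{eq:isotropy}. Either case is a contradiction.
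\end{proof}

\begin{thebibliography}{99}

\bibitem{Cap} A.~\v{C}ap, \emph{On canonical Cartan connections associated to filtered $G$-structures}, arXiv:1707.05627.

\bibitem{CS} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{Cartan} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.

\bibitem{DDZ} N.~Day, B.~Doubrov, and I.~Zelenko, \emph{Symplectification of rank 2 distributions, normal Cartan connections, and Cartan prolongations}, arXiv:2506.09232.

\bibitem{DayZ} N.~Day and I.~Zelenko, \emph{Canonical frames for bracket generating rank 2 distributions which are not Goursat}, arXiv:2508.09307.

\bibitem{DZ09} B.~Doubrov and I.~Zelenko, \emph{On local geometry of non-holonomic rank 2 distributions}, J. Lond. Math. Soc. (2) 80 (2009), 545--566.

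\bibitem{DZ11} B.~Doubrov and I.~Zelenko, \emph{Equivalence of variational problems of higher order}, Differential Geom. Appl. 29 (2011), 255--270.

\bibitem{ET} D.~B.~A.~Epstein and W.~P.~Thurston, \emph{Transformation groups and natural bundles}, Proc. London Math. Soc. (3) 38 (1979), 219--236.

\bibitem{Greg} J.~Gregorovi\v{c}, \emph{Cartan geometries modeled on skeletons and morphisms induced by extension functors}, arXiv:1602.02019.

\bibitem{HM} J.~Hong and T.~Morimoto, \emph{Prolongations, invariants, and fundamental identities of geometric structures}, arXiv:2203.05182.

\bibitem{IZ} A.~Isaev and D.~Zaitsev, \emph{Reduction of five-dimensional uniformly Levi degenerate CR structures to absolute parallelisms}, J. Geom. Anal. 23 (2013), 1571--1605.

\bibitem{KMS} I.~Kol\'a\v{r}, P.~W.~Michor, and J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{Kruglikov} B.~Kruglikov, \emph{On CR manifolds of CR dimension 1}, arXiv:2603.21441.

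\bibitem{MS} C.~Medori and A.~Spiro, \emph{The equivalence problem for five-dimensional Levi degenerate CR manifolds}, Int. Math. Res. Not. IMRN 2014, no.~20, 5602--5647.

\bibitem{Morimoto} T.~Morimoto, \emph{Geometric structures on filtered manifolds}, Hokkaido Math. J. 22 (1993), 263--347.

\bibitem{Nurowski} P.~Nurowski, \emph{Differential equations and conformal structures}, J. Geom. Phys. 55 (2005), 19--49.

\bibitem{Olver} P.~J.~Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge Univ. Press, 1995.

\bibitem{Sharpe} R.~W.~Sharpe, \emph{Differential Geometry: Cartan's Generalization of Klein's Erlangen Program}, Grad. Texts in Math. 166, Springer, 1997.

\bibitem{Tanaka} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\end{thebibliography}

\end{document}
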